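\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{\overline{\rank}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ret}{ret}

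\begin{document}
\title{Universality in the topology of real tensor ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite simplicial complex is a homotopy retract of the set of real tensors of some format and some border rank $r$. The order may be any $d\ge4$, and $r$ may be taken to be one more than the complex generic rank. The same is true of the interior of the set of real tensors of rank $r$. These sets can therefore have arbitrarily many components, their fundamental groups contain every finitely presented group as a retract, and in one fixed format it is undecidable whether a loop in them is contractible. This explains why Comon, Lim, Qi, and Ye found no pattern above the generic rank. We deduce these results from a universality theorem for the space of nonsingular real bilinear maps and for the complement of the real hyperdeterminant of boundary format.
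\end{abstract}

\keywords{Tensor rank, border rank, typical rank, nonsingular bilinear map, hyperdeterminant, homotopy groups, universality}
\subjclass[2020]{15A69, 14P25, 55P15, 52C35}
\maketitle

\section{Introduction}

The \emph{rank} of a tensor $A\in\RR^{n_1}\otimes\dots\otimes\RR^{n_d}$ is the least number of real tensors $v_1\otimes\dots\otimes v_d$ that add up to $A$. Its \emph{border rank} $\brank(A)$ is the least $r$ such that $A$ is a limit of real tensors of rank at most $r$. A value $r$ is a \emph{typical rank} if the set of rank-$r$ tensors has nonempty interior. The smallest typical rank is the complex generic rank.

Comon, Lim, Qi, and Ye \cite{CLQY} began the study of the topology of the sets on which these ranks are constant. Below the generic rank, and under a hypothesis on dimensions, they proved that the sets are path-connected. They also studied homotopy groups for ranks at most three. They left open the homotopy groups of border rank, and above the generic rank they could find no general pattern, even for connectedness. Their one example there is the set of real $2\times2\times2$ tensors of border rank three, which has four components.

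We prove that one step above the generic rank these sets already contain every finite homotopy type. Recall that $\Delta$ is a \emph{homotopy retract} of $M$ if there are continuous maps $\Delta\to M\to\Delta$ whose composite is homotopic to the identity.

\begin{theorem}[Universality of real border rank and typical rank]\label{thm:main}
Let $\Delta$ be a nonempty finite simplicial complex. Let $d\ge4$ and $n_3,\dots,n_{d-1}\ge2$, and suppose that $e\coloneqq\sum_{i=3}^{d-1}(n_i-1)\ge2$. For every sufficiently large $n_1$ there are infinitely many $n_2$ with the following properties. Put
\[
n_d=n_1\cdots n_{d-1}-(n_1+n_2-1),\qquad r=n_d+1 .
\]
Then the complex generic rank is $r-1$, and:
\begin{enumerate}[\upshape (i)]
\item $\Delta$ is a homotopy retract of the open set $\{A\in\RR^{n_1}\otimes\dots\otimes\RR^{n_d}:\brank(A)=r\}$;
\item if $e\ge\dim\Delta+2$, then $\Delta$ is also a homotopy retract of the interior of $\{A:\rank(A)=r\}$.
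\end{enumerate}
\end{theorem}

\begin{corollary}[Homotopy groups of real border rank]\label{cor:main}
Fix $d\ge4$, and consider the sets of real $d$-tensors of a given format and a given border rank.
\begin{enumerate}[\upshape (i)]
\item Their number of connected components is unbounded.
\item Every finitely presented group is a retract of the fundamental group of a component of one of them. For $k\ge2$, every finitely generated abelian group is a direct summand of $\pi_k$ of such a component.
\item For one of these sets, no algorithm decides whether a closed polygon in it with rational vertices is contractible.
\end{enumerate}
The same statements hold for the interiors of the sets of a given rank.
\end{corollary}

A bilinear map $K\colon\RR^a\times\RR^b\to\RR^m$ is \emph{nonsingular} if $K(x,y)\ne0$ whenever $x\ne0$ and $y\ne0$. We write $\cN(a,b)$ for the space of nonsingular maps with $m=a+b-1$. The maps that remain nonsingular over $\CC$ form a subset $\cN^\circ(a,b)$. This is the complement of the hyperdeterminant in the real tensors of the \emph{boundary format} $a\times b\times(a+b-1)$ \cite[Chapter~14]{GKZ}. Most of this article is devoted to the following result.

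\begin{theorem}[Universality of the real hyperdeterminant]\label{thm:bil}
Let $\Delta$ be a nonempty finite simplicial complex. If $a\ge a_0(\Delta)$ and $b\ge b_0(\Delta,a)$, then there are continuous maps
\[
\Delta\longrightarrow\cN^\circ(a,b)\subseteq\cN(a,b)\longrightarrow\Delta
\]
whose composite is homotopic to the identity. The second map is invariant under $\GL_a\times\GL_b\times\GL_{a+b-1}$.
\end{theorem}

\subsection*{Earlier work}
Sumi, Miyazaki, and Sakata \cite{SMS} showed that for $3$-tensors with one long side, a second typical rank occurs exactly when a nonsingular bilinear map of the appropriate size exists. Breiding, Eggleston, and Rosana \cite{BER} gave a geometric proof, and Ranestad, Seigal, and Wang \cite{RSW} treated more factors. Section~\ref{sec:red} follows their approach. These papers concern the existence and the probability of the larger rank, rather than the homotopy type of its locus.

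Aitken \cite{Aitken} showed that $\cN^\circ(2,b)$ is a single orbit and determined its homotopy type. Vassiliev \cite{V1,V2} computed the homology of spaces of real non-resultant systems in two variables, and of quadratic systems in three variables.

The model for our statements is Mn\"ev's universality theorem for point configurations \cite{Mnev}. There the complex is encoded in the choice of a stratum. Here the space depends only on a few integers, and we have to find the complex inside it.

\subsection*{Outline}
The proof uses bilinear maps whose coordinates are products of two linear forms. These are the tensors attached to hyperplane arrangements by Dolgachev and Kapranov \cite{DK}. They can encode any point configuration, but they form a subset of very large codimension. A loop among them might well be contractible through other nonsingular maps.

To prevent this we add many random hyperplanes. The resulting system is very close to having a zero in many different ways. Each near-zero gives a wall that a path of nonsingular maps cannot cross, and together the walls enclose a small region modulo changes of basis. Inside that region, degenerate walls force the original coordinates to stay so close to products that the point configuration can be recovered.

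\begin{table}[ht]
\centering
\caption{Steps of the proof.}
\footnotesize
\begin{tabular}{l|l}
Step & Result\\ \hline\hline
border rank in terms of nonsingular maps & Prop~\ref{prop:brank}\\ \hline
a vector configuration that encodes $\Delta$ & Prop~\ref{prop:core}\\ \hline
existence of walls & Prop~\ref{prop:tests}\\ \hline
the walls enclose a small region & Thm~\ref{thm:cage}\\ \hline
the region gives whole connected components & Thm~\ref{thm:global}\\ \hline
the retraction onto $\Delta$ & Prop~\ref{prop:positive}
\end{tabular}
\end{table}

\subsection*{Coordinates}
All spaces carry Euclidean norms, and we identify linear forms with vectors. For vectors $\alpha_j$ and a set of indices $I$, we write $\alpha_I=(\alpha_j)_{j\in I}$. The \emph{least singular value} of such a family is the minimum of $|\sum c_j\alpha_j|$ over unit vectors $c$.

\section{Real border rank above the generic rank}\label{sec:red}

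We begin by deducing Theorem~\ref{thm:main} from Theorem~\ref{thm:bil}. Let $W=\RR^{n_1}\otimes\dots\otimes\RR^{n_{d-1}}$, $m=n_1+n_2-1$, and $c=n_d=\dim W-m$. The complex Segre variety $X\subseteq\PP W_\CC$ has dimension $m-1+e$. We regard a tensor as a linear map $A\colon\RR^c\to W$. Its rank is the least dimension of a subspace that contains $\im A$ and is spanned by rank-one tensors.

For a real subspace $L\subseteq W$, let $X_L$ be the scheme $X\cap\PP L_\CC$. Suppose that $X_L$ is integral of the expected positive dimension and has a smooth real point. Then $L$ is spanned by real rank-one tensors. Indeed, $X_L$ spans $L_\CC$ because $X$ is arithmetically Cohen--Macaulay, and the real points of $X_L$ are Zariski dense in it.

\begin{proposition}\label{prop:brank}
Let $e\ge2$. The complex generic rank is $c$, and the following hold over $\RR$.
\begin{enumerate}[\upshape (i)]
\item We have $\brank(A)\le c+1$, with equality if and only if $A$ is injective and $\im A$ contains no rank-one tensor.
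\item In the open set of tensors of border rank $c+1$, the rank is $c+1$ outside a closed semialgebraic subset of codimension at least $e-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Bertini's theorem, $X_L$ is smooth and irreducible of positive dimension for a general complex subspace of dimension $c$ or $c+1$. This gives the generic rank. Since $X$ is homogeneous, the same holds for a general subspace through a given real point of $X$. So a real subspace of dimension $c$ or $c+1$ that contains a rank-one tensor is a limit of subspaces spanned by rank-one tensors. The converse holds by compactness. This proves (i).

For (ii), consider the pairs $(L,x)$ with $\dim L=c$ such that $\PP L$ meets $X$ nontransversally at $x$. For fixed $x$ this imposes $\dim X+1$ conditions on $L$, so the variety of pairs has dimension one less than the Grassmannian. Hence the subspaces whose nontransversal locus has dimension at least $e-2$ form a closed subvariety of codimension at least $e-1$.

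Let $L=\im A$ lie outside this subvariety. Then $X_L$ has dimension $e-1$ and is regular in codimension one. The projection from the cone over $X$ to $(W/L)_\CC$ is a submersion somewhere, and hence at some real point $x\notin L$. Put $L'=L+\RR x$. Since $X_L$ is a hyperplane section of $X_{L'}$, the latter has dimension $e$ and is regular in codimension one. It is also Cohen--Macaulay and connected, so it is integral. It has the smooth real point $x$, and therefore $\rank(A)\le c+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:bil} with $a=n_1$ and $b=n_2$, and call the two maps $\tau\mapsto K_\tau$ and $h$. Choose $n_2$ so that $m$ is divisible by a large power of two. By the Hurwitz--Radon theorem \cite{Shapiro} there are linear maps $M_i\colon\RR^{n_i}\to\RR^{m\times m}$, $3\le i<d$, such that $M_i(u)$ is invertible for all $u\ne0$. Define $\widehat K_\tau\colon W\to\RR^m$ by
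\[
\widehat K_\tau(x\otimes y\otimes u_3\otimes\dots\otimes u_{d-1})=M_3(u_3)\cdots M_{d-1}(u_{d-1})K_\tau(x,y).
\]
Its kernel contains no rank-one tensor. It is surjective, since fewer than $a+b-1$ bilinear forms always have a nontrivial common complex zero. The kernels form a stably trivial vector bundle over $\Delta$ of rank $c>\dim\Delta$, which is therefore trivial. A trivialization gives a continuous family $A_\tau$ of tensors of border rank $c+1$.

In the other direction, fix nonzero $u_3,\dots,u_{d-1}$. If $\brank(A)=c+1$, then
\[
(x,y)\longmapsto x\otimes y\otimes u_3\otimes\dots\otimes u_{d-1}\in W/\im A\cong\RR^m
\]
is nonsingular. Its image under $h$ does not depend on the choice of the isomorphism, and is continuous in $A$. For $A=A_\tau$ this image is $h(K_\tau)$. This proves (i).

If $e-1>\dim\Delta$, a small homotopy moves the family $A_\tau$ off the exceptional set of Proposition~\ref{prop:brank}(ii), and so into the interior of the rank-$r$ set. That interior lies in the border rank-$r$ set. This proves (ii).
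\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (i) and (ii) follow by taking $\Delta$ to be a finite set, a presentation complex, or a Moore space. For (iii), let $\pi_1(\Delta)$ have unsolvable word problem, as the Novikov--Boone theorem allows \cite{Rotman}. This group injects into the fundamental group of an open set of tensors. Represent the images of its generators by polygons with rational vertices. A word is trivial exactly when the corresponding polygon is contractible.
\end{proof}

\section{Complexes, polynomials, and vector configurations}

After a barycentric subdivision we may assume that $\Delta$ is a flag complex on the vertices $1,\dots,q$, realized in the standard simplex of $\RR^q$. Put
\[
f(t)=\Bigl(\sum\nolimits_i t_i^2\Bigr)^2-4q^2\sum\nolimits_{\{i,j\}\text{ not an edge}}t_i^2t_j^2 .
\]
Suppose that $f(t)>0$, and let $\tau_i=t_i^2/|t|^2$. The vertices with $\tau_i>1/(2q)$ are pairwise adjacent, and there is at least one. Normalizing the vector with entries $\max(\tau_i-1/(2q),0)$ therefore defines a continuous map
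\begin{equation}\label{eq:ret}
\ret\colon\{f>0\}\longrightarrow\Delta .
\end{equation}
For $\tau\in\Delta$ and $\rho_0>0$ we have $f(\rho_0\sqrt\tau)=\rho_0^4$, where the square root is taken entrywise. The point $\ret(\rho_0\sqrt\tau)$ lies in the smallest simplex containing $\tau$. So $\tau\mapsto\ret(\rho_0\sqrt\tau)$ is homotopic to the identity.

\subsection{A planar configuration}
The next lemma is a von Staudt construction of the kind used in \cite{Mnev,LV}. The feature that we need is that none of the coefficients in (i) vanishes. We represent points of the projective plane by vectors in $\RR^3$, and write $[T]$ for the determinant of a triple $T$.

\begin{lemma}\label{lem:planar}
Given $n$, there is a configuration $p$ of any sufficiently large number of distinct points in the real projective plane, together with a set $\mathcal T$ of collinear triples and a triple $T_0\in\mathcal T$, such that the following hold near $p$.
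\begin{enumerate}[\upshape (i)]
\item There are projectively invariant analytic functions $t_1,\dots,t_q$ vanishing at $p$, and nowhere vanishing analytic functions $\lambda_T$, with $f(t)=\sum_{T\in\mathcal T}\lambda_T[T]$.
\item The functions $[T]$, $T\in\mathcal T\setminus\{T_0\}$, have independent differentials at $p$.
\item There is an analytic family $p(t)$ through $p$, parametrized by the functions $t_i$, in which every collinear triple of $p$ other than $T_0$ stays collinear. The line of $T_0$ contains no other point of $p$.
\item There are two disjoint maximal collinear subsets with at least $n$ points each, all of whose triples of consecutive points belong to $\mathcal T\setminus\{T_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_i=t_i+i+1$, and write $f=\sum_{l=1}^N\pm\mu_l$, where the $\mu_l$ are monomials in the $z_i$ and may be repeated. Take further variables $x_0,r_1,\dots,r_N$, and run the following program on the input $x_0$. For $l=1,\dots,N$, add $r_l$, divide by the factors of $\mu_l$ one at a time, add $\pm1$, and multiply by the same factors in reverse order. Then subtract $r_1,\dots,r_N$, in this order. The output is $x_0+f(t)$.

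Let $\varphi_1,\dots,\varphi_L$ be the steps. Introduce variables $x_1,\dots,x_{L-1}$ for the intermediate values, and put $x_L=x_0$. Each $\varphi_l$ is affine with nonzero slope, so
\begin{equation}\label{eq:chain}
f(t)=\sum\nolimits_{l=1}^L u_l\,\bigl(\varphi_l(x_{l-1})-x_l\bigr),
\end{equation}
where each $u_l$ is a product of slopes. As base point take $t=0$, algebraically independent $x_0,r_1,\dots,r_N$, and the values $x_l$ that the program then produces. The \emph{registers} $0$, $1$, $\infty$, $z_i$, $r_l$, $x_0,\dots,x_{L-1}$ have distinct values there. To see this, note that values from different rounds involve different sets of the $r_l$, and that all $z_i\ge2$.

Fix a point $O$, which we put at infinity in the vertical direction. Represent each register by a point of the affine plane. Its value is the cross-ratio of its abscissa with those of the registers $0,1,\infty$. This defines the functions $t_i$.

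Every step, read forwards or backwards, has the form $x'=x+z$ or $x'=xz$. Attach to it the three disjoint pairs
\[
\{x,z\},\{0,x'\},\{\infty,\infty\}\qquad\text{or}\qquad\{x,z\},\{1,x'\},\{0,\infty\},
\]
respectively. Let $Q$ be the determinant of the three monic quadratics whose roots are the abscissae of these pairs. It equals $\varphi_l(x_{l-1})-x_l$ up to a nowhere vanishing factor. As a function of six independent abscissae, $Q$ is affine in each one. No partial derivative vanishes at the base point, since otherwise two different pairs would have a common root.

We use the dual form of Desargues' involution theorem: the three pairs of opposite vertices of a complete quadrilateral project from $O$ to pairs with $Q=0$. For each step choose a complete quadrilateral whose pairs of opposite vertices lie vertically above the three pairs of registers. To construct it, choose a triangle above one member of each pair, and draw the fourth side through the points of two of its sides above two further members. The sixth vertex is then in the right place. Put into $\mathcal T$ the four sides and the six vertical triples consisting of $O$, a register, and the corresponding vertex.

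Any three of the side determinants have independent differentials with respect to the heights of the vertices. Where these three vanish, the fourth is a unit times $Q(\text{vertices})$, by the construction just described. So the four differentials are independent, and $Q(\text{vertices})$ is an analytic combination of the four side determinants. The coefficient of the fourth is nonzero at $p$, and by symmetry so are the others. The difference $Q(\text{registers})-Q(\text{vertices})$ is a combination of the six vertical determinants. Its coefficients at $p$ are nonzero multiples of the partial derivatives of $Q$. With \eqref{eq:chain}, this gives (i).

Let $T_0$ be a side of the last quadrilateral. The other equations $[T]=0$ can be solved in order, for the vertices of the $l$th quadrilateral and then for $x_l$. This gives (ii) and the family $p(t)$. Now translate each quadrilateral and each register vertically by a generic amount. The only collinear triples that remain are the sides and the triples on the vertical line of a single register. This gives (iii).

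For (iv), choose one side in each of two quadrilaterals other than the last. Insert many generic points between its two extreme vertices, and replace its triple in $\mathcal T$ by all triples of consecutive points. The deviation of an interior point from the chord is a combination of all second divided differences, with coefficients of one sign. So the old determinant is a combination of the new ones with nonzero coefficients, and (i)--(iii) persist.
\end{proof}

\subsection{The core}
We pass to the Gale dual \cite[Lecture~6]{Ziegler}. A \emph{circuit} is a minimal linearly dependent set.

\begin{proposition}[The core]\label{prop:core}
Given $n_0\ge10$, for every sufficiently large $a$ there are unit vectors $\alpha_j\in\RR^a$, $j\in J$, $|J|=a+3$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item Any five are independent. There are two circuits $Z_1,Z_2$ covering $J$, each of size at most $a-n_0$. For $Z\in\{Z_1,Z_2\}$, any four $\alpha_j$ with $j\notin Z$ are independent modulo $\spn\alpha_Z$.
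\item There is a family $\cS$ of $a$-element subsets of $J$, each spanning a hyperplane that contains no other $\alpha_j$. For configurations $\alpha'$ near $\alpha$ there are analytic functions $t=(t_1,\dots,t_q)$, invariant under $\GL_a$ and under rescaling of the vectors, and nowhere vanishing analytic functions $\lambda_S$, such that
\[
f(t)=\sum\nolimits_{S\in\cS}g_S,\qquad g_S\coloneqq\lambda_S\det\alpha'_S .
\]
The least singular values of $\alpha'_{Z_1}$ and $\alpha'_{Z_2}$ are $O(\sum_S|g_S|)$.
\item There are $S_0\in\cS$, an analytic family $\alpha(t)$ with $\alpha(0)=\alpha$, parametrized by the functions $t_i$, and $\zeta\in(\RR^a)^J$, such that:
\begin{enumerate}[\upshape (a)]
\item all $g_S$ are positive at $\alpha(t)+\rho\zeta$ when $t$ is small and $0<\rho\ll f(t)$;
\item if $R\subseteq J$, $|R|\le a$, and $R\ne S_0$, then the exterior product of $(\alpha(t)+\rho\zeta)_R$ is $\rho^{e_R}(\omega_R+o(1))$ as $(t,\rho)\to0$, for some $e_R\ge0$ and $\omega_R\ne0$;
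\item each $Z\in\{Z_1,Z_2\}$ remains a circuit of $\alpha(t)$, and if $\sum_Zc_l\alpha_l=0$ is its relation, then $\zeta_Z\coloneqq\sum_Zc_l\zeta_l$ is not in the span of $\alpha_Z$ and any three other $\alpha_j$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:planar} with $n=n_0+3$ and $a+3$ points, and let $\alpha$ be a Gale transform of $p$, rescaled. Gale duality identifies the two configuration spaces modulo the linear groups. It gives
\[
\rank\alpha_R=|R|-3+\rank p_{J\setminus R},
\]
and $\det\alpha'_{J\setminus T}$ is a unit times $[T]$. Let $\cS$ consist of the complements of the triples in $\mathcal T$, let $S_0=J\setminus T_0$, and let $Z_1,Z_2$ be the complements of the two long lines. Since the points of $p$ are distinct, the rank formula gives (i) and the first sentence of (ii).

The determinants of consecutive triples on a long line have independent differentials, and $\alpha'_Z$ is dependent where they all vanish. This gives the bound on the singular values.

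For (iii), let $\alpha(t)$ be dual to $p(t)$. Choose $\zeta$ generic in the nonempty open cone on which $dg_S>0$ for all $S\ne S_0$. Then (a) follows from (ii), and (c) holds by genericity. In (b), the rank of $\alpha(t)_R$ is a constant $|R|-e_R$, so the exterior product is divisible by $\rho^{e_R}$. The quotient is nonzero at the origin because a generic $\zeta_R$ maps the kernel of $\alpha_R$ injectively to its cokernel.
\end{proof}

\section{A random bilinear map}

\subsection{Constants}
We use three scales,
\[
\delta=m^{-\kappa_1}\gg\eps=m^{-\kappa_2}\gg\eps_0=m^{-\kappa_3}.
\]
In an exponent, $C$ denotes an absolute constant, and $C'$ denotes a constant that depends only on $\kappa_1$. Their values may change from line to line. It is essential that they do not depend on $a$. We fix integers $\kappa_1$, $\kappa_2$, $\kappa_3$ in this order, each large in terms of the exponents that precede it.

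We then take $n_0=10\kappa_3+10$ and fix a core as in Proposition~\ref{prop:core}. Put $k=a-1$, and fix unit vectors $\gamma_j\in\RR^k$, $j\in J$, any $k$ of which are independent. Next we choose a small $\theta$ with $1/\theta\in\mathbb Z$, and then $\eta\ll\theta$. Finally $m$ is large in terms of all these data, so that any constant factor can be absorbed into a power of $m$. Constants implied by $O(\cdot)$ may depend on the core. Except in estimates of probabilities, they do not depend on $\theta$ or $\eta$.

\subsection{The construction}
Let $\Xi$ be the set of pairs $(\alpha,\gamma)\in\RR^a\times\RR^k$ in which both vectors lie in the \emph{shell} $\{1/2\le|\cdot|\le2\}$. Regard $J$ as a subset of $[m]=\{1,\dots,m\}$. For $j\notin J$ choose $(\alpha_j,\gamma_j)\in\Xi$ independently and uniformly. Put
\[
B=\Bigl\{y\in\RR^m:\sum\nolimits_jy_j\gamma_j=0\Bigr\},\qquad \beta_j(y)=y_j\quad(y\in B).
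\]
Then $b=\dim B=m-k$, so $m=a+b-1$. Let $\TT$ be the space of bilinear maps $\RR^a\times B\to\RR^m$, and let $\cN\subseteq\TT$ be the set of nonsingular ones. Our base point is
\[
P=(P_j)_{j\in[m]},\qquad P_j=\alpha_j\otimes\beta_j .
\]
It is singular, because the core has circuits of size at most $a$. A \emph{row} of $K\in\TT$ is any linear combination of its coordinates $K_j$.

Almost surely any $k$ of the $\gamma_j$ are independent, and $\omega_R$ has nonzero exterior product with any $a-|R|$ of the random $\alpha_j$. Almost surely, too, $\zeta_Z\notin\spn\alpha_{Z\cup I}$ for all $I\subseteq[m]$ with $|I|\le3$. With probability tending to one, we also have the following.
\begin{enumerate}[(P1)]
\item The pairs $(\alpha_j,\gamma_j)$ are $\theta$-dense in $\Xi$, even after any ten are removed.
\item Any five of the $\alpha_j$ have least singular value at least $m^{-C}$. So do any four $\alpha_j$ with $j\notin Z$, taken modulo $\spn\alpha_Z$, for $Z\in\{Z_1,Z_2\}$. The same statements hold for the $\gamma_j$.
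\item More than half of all $(a+1)$-tuples of the $\alpha_j$ have all maximal minors bounded below by a positive constant.
\item Let $X_0$ be the projective transformation between two projective frames formed by the $\alpha_j$. If $l'$ lies outside $J$ and outside both frames, and $l\ne l'$, then the image of $\RR\alpha_l$ under $X_0$ makes an angle at least $m^{-3}$ with $\RR\alpha_{l'}$.
\end{enumerate}
Here (P1) and (P3) follow from the law of large numbers. For (P2), a random vector lies within $m^{-6}$ of a given proper subspace with probability $O(m^{-6})$, and there are $O(m^5)$ cases. The probability that (P4) fails is $O(m^{2a+4}m^{-3(a-1)})$.

We will use the following consequence of (P1) several times. If a linear map sends every $\alpha_j$ to within $\omega$ of $\RR\alpha_j$, then it is within $O(\omega)$ of a scalar. It suffices to test this on one well-conditioned projective frame. The same holds for the $\gamma_j$.

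\subsection{Rows of small rank}

\begin{lemma}\label{lem:star}
Let $F\subseteq\RR^a$ have codimension at most two, and let $j\in[m]$. Suppose that the form $\sum_l\lambda_lP_l+\chi\otimes\beta_j$ has norm at most $\omega$ on $F\times B$. Then the restrictions to $F$ of $\lambda_l\alpha_l$, $l\ne j$, and of $\lambda_j\alpha_j+\chi$ have norm $O(\omega)$.
\end{lemma}

\begin{proof}
Call these restrictions $v_l$. By the definition of $B$, there is a linear map $\xi\colon\RR^k\to F$ with $|v_l-\xi(\gamma_l)|\le\omega$ for all $l$. Let $\gamma$ be a unit vector with $|\xi(\gamma)|=\|\xi\|$. By (P1), choose $l\ne j$ with $\gamma_l$ near $\gamma$ and with $\alpha_l$ near a unit vector of $F$ orthogonal to $\xi(\gamma)$. Then $\xi(\gamma_l)$ is at distance at least $\|\xi\|/2$ from $\RR\,\alpha_l|_F$. So $\|\xi\|\le2\omega$.
\end{proof}

Let $G$ be the image of $\GL_a\times\GL(B)\times\GL_m$ in $\GL(\TT)$. Its Lie algebra is $\fg=\mathfrak{sl}_a\oplus\mathfrak{sl}(B)\oplus\mathfrak{gl}_m$. Let $\cE\subseteq\TT$ consist of the maps $E$ with
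\begin{equation}\label{eq:E}
E_j=\sum\nolimits_{l\ne j}R_{jl}P_l+(\alpha_jX)\otimes\beta_j+\alpha_j\otimes\psi_j,\qquad X\in\mathfrak{sl}_a,\ \psi_j\in B^* .
\end{equation}
The tangent space $\fg P$ of the orbit of $P$ is the subspace on which $\psi_j=R_{jj}\beta_j+\beta_jY$ for some scalars $R_{jj}$ and some $Y\in\mathfrak{sl}(B)$.

\begin{lemma}\label{lem:inverse}
Each of the following linear maps has least singular value at least $m^{-C}$:
\begin{enumerate}[\upshape (i)]
\item for fixed $j$, the map $(\lambda,\chi,\psi)\mapsto\sum_{l\ne j}\lambda_lP_l+\chi\otimes\beta_j+\alpha_j\otimes\psi$, where $\psi\perp\beta_j$;
\item the parametrization \eqref{eq:E} of $\cE$;
\item the map $\fg\to\fg P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the image has norm $\omega$. Lemma~\ref{lem:star} with $F=\alpha_j^\perp$, together with (P2), bounds $\lambda_l$ and $R_{jl}$, $l\ne j$, by $m^C\omega$. This gives (i). It also puts $\alpha_jX$ within $O(\omega)$ of $\RR\alpha_j$ for all $j$. As $X$ is traceless, $X=O(\omega)$, and (ii) follows.

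For (iii), let $D$ be the diagonal matrix with entries $R_{jj}$. By (ii), $D|_B+Y=O(m^C\omega)$, so $D$ preserves $B$ up to this error. Hence there is a $k\times k$ matrix that sends each $\gamma_j$ to $R_{jj}\gamma_j$, up to such an error. It is nearly scalar, and therefore so is $D$. Since $Y$ is traceless, $D$ and $Y$ are both $O(m^C\omega)$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $|Q-P|\le\eps$.
\begin{enumerate}[\upshape (i)]
\item Let $F\subseteq\RR^a$ have codimension $s\le2$. There is a set of at most $s$ indices outside which every row $\sum\lambda_lQ_l$ that vanishes on $F\times B$ satisfies $|\lambda_l|\le m^C\eps\max_i|\lambda_i|$. In particular the $Q_j$ are linearly independent.
\item If $\varphi$ and $\psi$ are within $m^C\eps$ of $\alpha_j$ and $\beta_j$, then the rows vanishing on $\ker\varphi\times\ker\psi$ form a space of dimension at most one.
\item Every rank-one row of $Q$ is, after scaling, within $m^C\eps$ of some $P_j$. Up to scale there is at most one for each $j$.
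\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), the restriction $\alpha_l|_F$ has norm at least $m^{-C}$ for all but at most $s$ indices. So (i) follows from Lemma~\ref{lem:star}. In (ii), the same lemma with $F=\alpha_j^\perp$ gives $|\lambda_l|\le m^C\eps\max_i|\lambda_i|$ for $l\ne j$. Thus $\lambda_j=0$ forces $\lambda=0$. The first part of (iii) is the case $s=1$ of (i). Two rank-one rows $\varphi\otimes\psi$ and $\varphi'\otimes\psi'$ near $P_j$ both vanish on $\ker\varphi\times\ker\psi'$, so they are proportional by (ii).
\end{proof}

\section{Walls}

The map $P$ has a zero when $a$ of the $\alpha_j$ are dependent, or when $k$ of the $\gamma_j$ are dependent. A well-conditioned approximate dependence of either kind gives a wall near $P$.

\begin{definition}
A \emph{test} consists of a set $S\subseteq[m]$, an index $h\in S$, a unit vector $x^*\in\RR^a$, a vector $y^S\in\RR^m$ with support $S$, and a number $\sigma_S$. It is of one of two kinds.
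\begin{itemize}
\item In an \emph{$\alpha$-test}, $|S|=a$, $y^S\in B$, and $\gamma_S$ has a right inverse of norm at most $m^C$. We are also given $c\in\RR^S$ with $|c|=O(1)$, $c_h\ne0$, and $\sum_Sc_l\alpha_l=\sigma_Sx^*$. We put $S'=S\setminus\{h\}$.
\item In a \emph{$\gamma$-test}, $|S|=k$, and we are given a unit vector $\nu^*$ with $\sum_Sy^S_l\gamma_l=\sigma_S\nu^*$. The basis $(\gamma_{S\setminus\{h\}},\nu^*)$ has least singular value at least $m^{-C}$. We let $\nu$ be the form that vanishes on $\gamma_{S\setminus\{h\}}$ and equals $1$ on $\nu^*$. We put $S'=S$.
\end{itemize}
In both cases the basis $(\alpha_{S'},x^*)$ must have least singular value at least $m^{-C}$. Define $x^S$ by $\alpha_l(x^S)=0$ for $l\in S'$ and $\langle x^S,x^*\rangle=1$. We require that $x^S$ and $y^S$ be $O(1)$, that $|\alpha_l(x^S)|\ge m^{-C}$ for $l\notin S$, and that $|y^S_l|\ge m^{-C'}$ for $l\in S$.
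\end{definition}

Let $\pi\colon\RR^m\to B$ be the orthogonal projection.

\begin{lemma}[Wall functions]\label{lem:wall}
For each test there is a continuous function $w_S(V)$, defined for $V\in\TT$ with $|V|\le m^{-C'}$, such that
\[
w_S(V)=\sigma_S+\ell_S(V)+O(m^{C'}|V|^2).
\]
Here, for $\alpha$-tests and $\gamma$-tests respectively,
\[
\ell_S(V)=\sum_{l\in S}\frac{c_l\,V_l(x^S,y^S)}{y^S_l},\qquad
\ell_S(V)=-\sum_{l\notin S}\frac{\nu(\gamma_l)\,V_l(x^S,\pi y^S)}{\alpha_l(x^S)} .
\]
If $w_S(V)=0$, then $P+V$ has a nontrivial zero within $m^{C'}|V|$ of $(x^S,y^S)$.
\end{lemma}

\begin{proof}
Use as unknowns $z_l=\alpha_l(x)$ for $l\in S'$ and $y_l$ for $l\notin S$. The first group determines $x$, subject to $\langle x,x^*\rangle=1$. Complete the second group to a vector $y$ by adding to $y^S$ a linear correction on $S$ of norm at most $m^C$. In an $\alpha$-test we choose the correction so that $y\in B$. In a $\gamma$-test we keep $y_h$ fixed and arrange that $\sum y_l\gamma_l\in\RR\nu^*$. Consider the equations
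\[
z_l=-\frac{V_l(x,\pi y)}{y_l}\quad(l\in S'),\qquad y_l=-\frac{V_l(x,\pi y)}{\alpha_l(x)}\quad(l\notin S).
\]
On a ball of radius $m^{-C'}$, the right-hand sides and their derivatives are bounded by $m^{C'}|V|$. By the contraction principle there is a unique solution $(x,y)$. It is continuous in $V$ and lies within $m^{C'}|V|$ of $(x^S,y^S)$.

In an $\alpha$-test, all coordinates of $P+V$ except the $h$th vanish at $(x,y)$, and we put
\[
w_S=\frac{c_h\,(P+V)_h(x,y)}{y_h}=\sigma_S+\sum_{l\in S}\frac{c_l\,V_l(x,y)}{y_l}.
\]
In a $\gamma$-test we put $w_S=\nu(\sum y_l\gamma_l)=\sigma_S+\sum_{l\notin S}y_l\,\nu(\gamma_l)$. If this vanishes, then $y\in B$, and $(x,y)$ is a zero of $P+V$.
\end{proof}

Substituting \eqref{eq:E} into these formulas and using Lemma~\ref{lem:inverse}, we get
\begin{equation}\label{eq:gauge}
|\ell_S(E)|\le m^{C'}|\sigma_S|\,|E|\qquad\text{for }E\in\cE\text{ in an $\alpha$-test, and for }E\in\fg P\text{ in a $\gamma$-test.}
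\end{equation}
Indeed, in an $\alpha$-test we have $\alpha_l(x^S)=0$ for $l\in S'$, $\alpha_h(x^S)=\sigma_S/c_h$, and $\sum c_l\alpha_lX=\sigma_Sx^*X$; all tests used below have $|c_h|\ge m^{-C}$. In a $\gamma$-test, the vector $\pi y^S-y^S$ and the numbers $\nu(\gamma_l)$, $l\in S$, are $O(m^{C'}|\sigma_S|)$, and $\sum_l\gamma_l\,\beta_lY=0$.

\subsection{Existence of walls}
We next show that a few indices of a test, and their coefficients, can be prescribed. Let $\Theta$ be the set of nonzero multiples of $\theta$ in $[-1,1]$. For each index set $I$ that occurs below, choose a $\theta$-net of bounded size in the unit sphere of $\alpha_I^\perp$, depending only on $\alpha_I$ and the core. We choose it at distance at least $\sqrt\eta$ from the hyperplanes cut on $\alpha_I^\perp$ by the core vectors $\alpha_l$, $l\notin I$, and by $\zeta_Z$ if $I\supseteq Z$. A \emph{request} is one of the following.
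\begin{enumerate}[(A)]
\item A set $I$ with $1\le|I|\le4$, a point $x^*$ of its net, a nonzero $c\in(\Theta\cup\{0\})^I$, a vector $y\in\Theta^I$, and a sign. If $|I|\ge2$, one entry of $y$ may be replaced by $\delta$.
\item A set $I$ with $1\le|I|\le3$, a point $x^*$ of its net, a vector $y\in\Theta^I$, a point $\nu^*$ of a $\theta$-net in the unit sphere of $\gamma_I^\perp$, and a sign.
\item A circuit $Z\in\{Z_1,Z_2\}$, an index $j\in Z$, a set $I\ni j$ with $2\le|I|\le4$, a point $x^*$ of the net of $Z\cup I$, and a vector $y\in\RR^I$ with $y_j=\pm\delta$ and all other entries in $\Theta$.
\end{enumerate}
Write $r_\alpha=|\sum_Ic_i\alpha_i|$ in case (A), and $r_\gamma=|\sum_Iy_i\gamma_i|$ in all cases. Both are at least $m^{-C}$ by (P2).

\begin{proposition}\label{prop:tests}
With probability tending to one, every request is met by a test $S\supseteq I$ in the following sense. We have $x^S=x^*+O(\eta)$. The entries of $y^S$ on $I$ are within $m^C\eps_0$ of those requested, and its other entries on $S$ are between two positive constants times $r_\gamma$. Moreover:
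\begin{enumerate}[\upshape (A)]
\item $S$ is an $\alpha$-test, and $\sigma_S$ is nonzero, has the requested sign, and is $O(\eps_0)$. The entries of $c$ on $I$ are within $m^C\eps_0$ of those requested, and the others are $r_\alpha(1+O(\eta))$.
\item $S$ is a $\gamma$-test, $\sigma_S$ is as in {\upshape (A)}, and $\nu=\nu^*+O(\eta)$.
\item $S\supseteq Z$ is an $\alpha$-test with $h=j$ and $\sigma_S=0$, and $c$ is the relation of $Z$.
\end{enumerate}
In addition, each $S\in\cS$ carries an $\alpha$-test with $\sigma_S=0$ in which the entries of $y^S$ on $S$ are bounded away from zero.
\end{proposition}

\begin{proof}
Let $U_0\subseteq U$ be subspaces of a Euclidean space, where $U$ has codimension $n-1$, and let $v\in U$ with $|v|\le4$. Let $p_1,\dots,p_n$ be the vertices of a regular simplex in the unit sphere of $U^\perp$. If $|z_i-p_i-v/n|<\eta$ for all $i$, there is a unique combination $\sum d_iz_i\in U$ with $\sum d_i=n$. It satisfies $d_i=1+O(\eta)$ and $\sum d_iz_i=v+O(\eta)$. We say that $(z_1,\dots,z_n)$ \emph{hits} $(v,U,U_0)$ if in addition this combination is within $\eps_0$ of $v+U_0$.

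The $d_i$ depend only on the components of the $z_i$ in $U^\perp$, and the last condition is linear in the components in $U$. So the hitting tuples have measure comparable to $\eps_0^s$, where $s=\dim U/U_0$. If all but one of the $z_i$ are fixed, the remaining one is confined to a set of measure $O(\eps_0^s)$.

We enlarge $I$, or $Z\cup I$ in case (C), to a set $S$ of the right size by adding $n$ random indices. Note that $n\ge n_0-4$. Put $v_\gamma=-r_\gamma^{-1}\sum_Iy_i\gamma_i$. We impose the following conditions on the new vectors.
\begin{enumerate}[(A)]
\item The $\alpha$'s hit $\bigl(-r_\alpha^{-1}\sum_Ic_i\alpha_i\pm2\eps_0x^*,\ \spn(\alpha_I,x^*),\ 0\bigr)$, and the $\gamma$'s hit $(v_\gamma,\ \spn\gamma_I,\ 0)$.
\item The $\gamma$'s hit $\bigl(v_\gamma\pm2\eps_0\nu^*,\ \spn(\gamma_I,\nu^*),\ 0\bigr)$, and the $\alpha$'s are within $\eta$ of a fixed orthonormal basis of $(\alpha_I,x^*)^\perp$.
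\item The $\gamma$'s hit $\bigl(v_\gamma-a^{-1}\sum_{Z\setminus I}\gamma_l,\ \spn\gamma_{Z\cup I},\ \spn\gamma_{Z\setminus I}\bigr)$, and the $\alpha$'s are within $\eta$ of a fixed orthonormal basis of $(\alpha_{Z\cup I},x^*)^\perp$.
\end{enumerate}
Give the new indices the coefficients $r_\alpha d_i$ and $r_\gamma d_i$, each taken from its own hit. Correct the coefficients of the old indices so that the relations hold exactly. By (P2), the corrections on $I$ are at most $m^C\eps_0$. In case (C), the coefficients on $Z\setminus I$ are $r_\gamma(a^{-1}+O(\eta))$. In cases (A) and (B), let $h$ be a new index. All the asserted properties now follow from (P2) and the choice of the nets, except for the bound on $|\alpha_l(x^S)|$ for random indices $l\notin S$.

Fix a request and condition on the vectors indexed by $I$. An $n$-tuple satisfies the conditions with a probability $p$ that is at least a constant times $\eps_0^9$. Divide the other random indices into five equal groups, and each group into $n$ equal pools. Let $N$ count the successful tuples in one group that have one index in each pool. Its mean $\mu$ is comparable to $m^np\ge m$. Two distinct tuples both succeed with probability $O(p^2)$, and disjoint tuples are independent. Hence the variance of $N$ is at most $\mu+O(\mu^2/m)$. By Chebyshev's inequality, the probability that $N<\mu/2$ in all five groups is $O(m^{-5})$.

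The expected number of successful tuples for which some random index $l\notin S$ has $|\alpha_l(x^S)|<m^{-6}$ is $O(m^{-5}\mu)$. By Markov's inequality, the request is therefore met with probability $1-O(m^{-5})$. There are $O(m^4)$ requests, so all are met with probability tending to one.

For $S\in\cS$, take $x^*=x^S$ normal to $\spn\alpha_S$, and take for $c$ and $y^S$ the relations of $\alpha_S$ and $\gamma_S$. These depend only on the core. The bound on $\alpha_l(x^S)$ holds for $l\in J$ by Proposition~\ref{prop:core}(ii), and for random $l$ with probability tending to one.
\end{proof}

From now on we fix vectors $(\alpha_j,\gamma_j)$ with all the properties above, and one test for each request.

\section{The walls enclose a small region}

We will show that the inward normals of the walls of types (A) and (B) positively span the directions transverse to the orbit of $P$. This is the same kind of condition as perfection and eutaxy in Voronoi's theory of extreme lattices. It rests on the next lemma, whose second part is an approximate infinitesimal form of the fundamental theorem of projective geometry.

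\begin{lemma}\label{lem:approx}
Fix $a\ge10$, $L>0$, and $\theta'>0$. The following hold for all sufficiently small $\theta$.
\begin{enumerate}[\upshape (i)]
\item Let $(\alpha_i,\gamma_i)$ be a finite $\theta$-dense family in $\Xi$, let $\varphi\in\RR^a$ lie in the shell, and let $v_i\in\RR^a$ with $|v_i|\le1$. Suppose that
\[
\Bigl|\sum\nolimits_Iy_i\,v_i(x)\Bigr|\le L\Bigl(\theta+\Bigl|\sum\nolimits_Iy_i\gamma_i\Bigr|\Bigr)
\]
whenever $|I|\le3$, $y\in[-1,1]^I$, and $x$ is a unit vector orthogonal to $\varphi$ and $\alpha_I$. Then there is a linear map $\xi$ with $\|\xi\|\le1$ such that every $v_i-\xi(\gamma_i)$ is within $\theta'$ of $\spn(\varphi,\alpha_i)$.
\item Let $(z_i)$ be a finite $\theta$-dense family in the shell of $\RR^a$ or $\RR^k$, and let $u_i$ be vectors of the same space with $|u_i|\le1$. Suppose that
\[
\Bigl|\sum\nolimits_Ic_i\,u_i(x)\Bigr|\le L\Bigl(\theta+\Bigl|\sum\nolimits_Ic_iz_i\Bigr|\Bigr)
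\]
whenever $|I|\le3$, $c\in[-1,1]^I$, and $x$ is a unit vector orthogonal to $z_I$. Then there is a linear map $X$ such that every $u_i-Xz_i$ is within $\theta'$ of $\RR z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we take a sequence of counterexamples with $\theta\to0$, and pass to convergent subsequences.

(i) Let $\mathcal R$ be the Hausdorff limit of the sets $\{(\alpha_i,\gamma_i,v_i)\}$. It projects onto $\Xi$. The hypothesis holds with $\theta=0$ for elements of $\mathcal R$ whose $\alpha$'s are independent modulo $\varphi$. For $x\perp\varphi$ and $\gamma$ in the shell, choose $(\alpha,\gamma,v)\in\mathcal R$ with $\alpha\perp x$ and $\alpha\notin\RR\varphi$, and put $F(x,\gamma)=v(x)$. Any two choices agree, as one sees by comparing both with a third whose $\alpha$ is general in $x^\perp$. The function $F$ is linear in $x$, since one $\alpha$ serves for any two values of $x$. It is linear in $\gamma$ by the hypothesis for pairs and triples. So $F(x,\gamma)=\xi(\gamma)(x)$, where $\xi$ is linear and $\|\xi\|\le1$.

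In each counterexample there are an index $i$ and a unit vector $x\perp\varphi,\alpha_i$ with $|v_i(x)-\xi(\gamma_i)(x)|>\theta'$. We may assume that $x$, $\gamma_i$, and $\spn(\varphi,\alpha_i)$ converge. Choose $i'$ so that $\gamma_{i'}-\gamma_i\to0$ and so that $\alpha_{i'}$ tends to a unit vector orthogonal to the limits of $x$ and of $\spn(\varphi,\alpha_i)$. Then $x$ is within $o(1)$ of a vector orthogonal to $\varphi$, $\alpha_i$, and $\alpha_{i'}$. The hypothesis gives $v_i(x)=v_{i'}(x)+o(1)=\xi(\gamma_i)(x)+o(1)$, a contradiction.

(ii) Let $\mathcal R$ be the Hausdorff limit of the sets $\{(z_i,u_i)\}$. Take one or two elements $(z^s,u^s)$ of $\mathcal R$ with independent $z^s$, a combination $z=\sum c_sz^s$ in the shell, and a unit vector $x$ orthogonal to the $z^s$. Let $w$ be a unit vector orthogonal to $x$ and to the $z^s$. In each counterexample choose $z_i$ at distance $o(\rho)$ from $z+\rho w$, where $\rho\to0$ slowly enough. The span of $z_i$ and the approximations of the $z^s$ then converges to a subspace orthogonal to $x$. The hypothesis gives $u_i(x)\to\sum c_su^s(x)$.

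Applying this with the same $z_i$ to two elements of $\mathcal R$ over $z$, we see that $\mathcal R$ is the graph of a function $u(z)$ with values modulo $\RR z$. It is continuous, because $\mathcal R$ is compact. The general case then shows that $u$ extends homogeneously, and that $z\mapsto u(z)(x)$ is linear on $x^\perp$ for each $x$.

Let $e_0,e_1,\dots$ be the standard basis. After subtracting a linear map, we may assume that $u(e_i)=0$ for all $i$ and $u(e_0+e_i)=0$ for $i\ge1$. Write $u(e_0+\sum p_ie_i)=\sum_{i\ge1}f_i(p)e_i$. Taking $x=e_i-p_ie_0$ shows that $f_i$ depends only on $p_i$, and $f_i(0)=f_i(1)=0$. For distinct $i,j,l\ge1$, taking $x=e_l-e_i-e_j$ shows that $f_l(s+s')-f_i(s)-f_j(s')$ is affine in $(s,s')$. So $f_l$ is additive. As it is continuous and vanishes at $1$, it is zero. Thus the original $u$ is induced by a linear map, a contradiction.
\end{proof}

\begin{proposition}\label{prop:span}
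\begin{enumerate}[\upshape (i)]
\item For every $V\in\TT$ there is a test of type {\upshape (A)} with
\[
\sgn(\sigma_S)\,\ell_S(V)\le-m^{-C}\dist(V,\cE)+m^{C'}\eps_0|V| .
\]
\item For every $V\in\cE$ there is a test of type {\upshape (B)} with
\[
\sgn(\sigma_S)\,\ell_S(V)\le-m^{-C}\dist(V,\fg P)+m^{C'}\eps_0|V| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Among all maps congruent to $V$ modulo $\cE$, and all ways of writing their coordinates as $\sum_iv_{ji}\otimes\beta_i$, choose one that minimizes $M=\max|v_{ji}|$. Then $m^{-1}\dist(V,\cE)\le M\le|V|$. By \eqref{eq:gauge} we may replace $V$ by this representative. We may also assume that $M=1$. Suppose that $\sgn(\sigma_S)\ell_S(V)\ge-\theta$ for all tests of type (A). We will contradict the minimality of $M$.

Fix $j$ and a set $I\not\ni j$ with $1\le|I|\le3$. Consider a request on $I\cup\{j\}$ with $c_j=1$, $c_I=0$, and $y_j=\delta$. The $j$th term dominates $\ell_S$, and
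\[
\delta\,\ell_S(V)=\sum\nolimits_Iy_i\,v_{ji}(x^*)+O\Bigl(\theta+\Bigl|\sum\nolimits_Iy_i\gamma_i\Bigr|\Bigr).
\]
Both signs of $\sigma_S$ occur. So the family $(v_{ji})_{i\ne j}$ satisfies the hypothesis of Lemma~\ref{lem:approx}(i) with $\varphi=\alpha_j$; passing from the nets to arbitrary $x$ and $y$ costs only $O(\theta)$. Hence
\[
v_{ji}=\xi_j(\gamma_i)+\lambda_{ji}\alpha_i+\mu_{ji}\alpha_j+v'_{ji}\quad(i\ne j),\qquad|v'_{ji}|\le\theta',
\]
where $\theta'\ge\theta$ can be made as small as we like by the choice of $\theta$. Since $\sum_i\xi_j(\gamma_i)\otimes\beta_i=0$, the map $V$ is congruent modulo $\cE$ to the map $V'$ given by
\[
V'_j=u_j\otimes\beta_j+\sum\nolimits_{i\ne j}v'_{ji}\otimes\beta_i,\qquad u_j=v_{jj}-\xi_j(\gamma_j),\quad|u_j|\le3 .
\]

Next take any $I$ with $1\le|I|\le3$, any $c$, and signs $y_i=\pm1$ such that $r_\gamma\ge1/2$. For the corresponding tests, \eqref{eq:gauge} gives
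\[
\ell_S(V)=\sum\nolimits_Ic_i\,u_i(x^*)+O\Bigl(\theta'+\Bigl|\sum\nolimits_Ic_i\alpha_i\Bigr|\Bigr).
\]
Again both signs occur. If $\theta'$ is small, Lemma~\ref{lem:approx}(ii) gives a matrix $X$ such that every $u_j$ is within $1/2$ of $\alpha_jX+\RR\alpha_j$. So $V$ has a representative with $M\le1/2$, a contradiction.

(ii) For $u\in(\RR^k)^m$, let $\psi\colon B\to B^\perp$ be the linear map with $\sum_l\psi_l(y)\gamma_l=-\sum_ly_lu_l$. Put $V(u)_l=\alpha_l\otimes\psi_l$. By Lemma~\ref{lem:inverse}(ii), every $V\in\cE$ is congruent modulo $\fg P$ to some $V(u)$ with $|u|\le m^C|V|$. Suppose that $u_l=X\gamma_l+\mu_l\gamma_l$ for a linear map $X$ and scalars $\mu_l$. Then $y\mapsto(\psi_l(y)+\mu_ly_l)_l$ maps $B$ to $B$, and so $V(u)\in\fg P$.

As before, choose a representative that minimizes $\max|u_l|$, and scale this maximum to one. A test of type (B) has
\[
\ell_S(V(u))=\sum\nolimits_Sy^S_l\,\nu(u_l)+O(m^{C'}\eps_0)=\sum\nolimits_Iy_i\,\langle\nu^*,u_i\rangle+O\Bigl(\theta+\Bigl|\sum\nolimits_Iy_i\gamma_i\Bigr|\Bigr).
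\]
If $\sgn(\sigma_S)\ell_S\ge-\theta$ for all of these tests, then Lemma~\ref{lem:approx}(ii) contradicts minimality.
\end{proof}

Let $\Sigma=(\fg P)^\perp$, and define
\[
\Omega=\{V\in\Sigma:\ |V|\le\eps,\ P+V\in\cN,\ \sigma_Sw_S(V)>0\text{ for all tests of types (A) and (B)}\}.
\]

\begin{theorem}[Enclosure]\label{thm:cage}
The set $\Omega$ is open in $\Sigma$, and closed in $\{V\in\Sigma:P+V\in\cN\}$. It contains all points of the latter set that are sufficiently close to $0$.
\end{theorem}

\begin{proof}
Closedness holds because no $w_S$ vanishes at a nonsingular map. The last assertion holds because $w_S(0)=\sigma_S\ne0$. For openness it suffices to exclude $|V|=\eps$.

Write such a $V$ as $V_1+V_2$ with $V_1\perp\cE$ and $V_2\in\cE\cap\Sigma$. All $\ell_S$ have norm at most $m^{C'}$. If $|V_1|/\eps$ is below a suitable power $m^{-C'}$, apply Proposition~\ref{prop:span}(ii) to $V_2$. Otherwise apply Proposition~\ref{prop:span}(i) to $V$. In both cases we find a test with
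\[
\sgn(\sigma_S)\,w_S(V)\le m^{C'}\eps_0-m^{-C'}\eps+m^{C'}\eps^2<0 .\qedhere
\]
\end{proof}

\section{Connected components of the space of nonsingular maps}

Theorem~\ref{thm:cage} concerns one slice. Two things could still go wrong in $\cN$. A path could escape while the change of basis tends to infinity, or it could return to a different point of the slice. We exclude both. Define
\[
\Phi\colon G\times\Omega\to\cN,\qquad\Phi(g,V)=g(P+V).
\]
By Lemma~\ref{lem:inverse}(iii) and the inverse function theorem, $\Phi$ is a local diffeomorphism. For the same reason, $(g,V)\mapsto g(P+V)$ is injective on the ball of radius $m^{-C}$ about $(1,0)$ in $G\times\Sigma$.

\begin{proposition}\label{prop:proper}
The map $\Phi$ is proper.
\end{proposition}

\begin{proof}
Let $Q_n\in P+\Omega$ and $K_n\to K\in\cN$, and suppose that
\[
R_nQ_n(x,y)=K_n(X_nx,Y_ny)
\]
with $X_n,Y_n,R_n$ invertible. Scale so that $\|X_n\|=\|Y_n\|=1$. After passing to a subsequence, $Q_n,X_n,Y_n$ converge to $Q,X,Y$. The coordinates of $Q$ are independent, so $R_n$ converges to some $R$. If $R$ is invertible, then so are $X$ and $Y$, since $Q(x,\cdot)\ne0$ and $Q(\cdot,y)\ne0$ for nonzero $x$ and $y$. In that case we are done by Theorem~\ref{thm:cage}.

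Suppose that $R$ is singular. Let $\Lambda$ be the space of rows of $RQ$. These are rows of $Q$. As $K$ is nonsingular,
\begin{equation}\label{eq:quot}
RQ(x,y)=0\iff Xx=0\text{ or }Yy=0 .
\end{equation}
In particular $\dim\Lambda\ge\max(\rank X,\rank Y)$. We derive a contradiction in each of three cases.

\textsc{Case I:} $\rank X=1$ or $\rank Y=1$. All nonzero elements of $\Lambda$ have rank one. By Lemma~\ref{lem:rows}(iii), $\dim\Lambda=1$, and so $X$ and $Y$ both have rank one. By Lemma~\ref{lem:rows}(ii), the values of $Q$ on $\ker X\times\ker Y$ span a hyperplane of $\RR^m$.

Let $s_n$ and $s'_n$ be the second singular values of $X_n$ and $Y_n$. They tend to zero, and they are the norms of $X_n$ and $Y_n$ on hyperplanes converging to $\ker X$ and $\ker Y$. Hence $R_n$ has norm $O(s_ns'_n)$ on some hyperplane of $\RR^m$, where the constant does not depend on $n$. Let $x_n$ be a top singular vector of $X_n$, and let $\Pi_n$ be spanned by two top singular vectors of $Y_n$. On the plane $Q_n(x_n,\Pi_n)$, the map $R_n$ is bounded below by a constant times $s'_n$. The plane meets the hyperplane nontrivially, which contradicts $s_n\to0$.

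\textsc{Case II:} $\rank X=2$ and $\rank Y\ge2$. By Lemma~\ref{lem:rows}(i), $\Lambda$ has a basis consisting of two forms within $m^C\eps$ of $P_j$ and $P_l$, for some $j\ne l$. So $\rank Y=2$. Restrict these forms to the planes with bases dual to $(\alpha_j,\alpha_l)$ and $(\beta_j,\beta_l)$. We obtain a pencil of $2\times2$ matrices close to the pencil of diagonal matrices. It contains an invertible matrix, so the two planes are complements of $\ker X$ and $\ker Y$. Its determinant changes sign, so it contains a nonzero singular matrix. Choose $x\ne0$ in the left kernel of that matrix, and then $y\ne0$ on which a second member of the pencil vanishes at $x$. This contradicts \eqref{eq:quot}.

\textsc{Case III:} $\rank X\ge3$ and $\rank Y\ge2$. Choose a unit vector $z\in\ker R$ and an index $j$ with $|z_j|\ge m^{-1/2}$. Choose orthonormal $\varphi_1,\varphi_2\perp\alpha_j$ vanishing on $\ker X$, and a unit form $\psi\perp\beta_j$ vanishing on $\ker Y$. Put $W^i(x,y)=\varphi_i(x)\psi(y)z$. We claim that one of $W^1,W^2$ is at distance at least $m^{-C}$ from $\cE$.

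Suppose that both are within $\omega$ of $\cE$. Reading off the $j$th coordinate, we get
\[
\varphi_i\otimes\psi=\sum\nolimits_{l\ne j}\lambda_lP_l+\chi\otimes\beta_j+O(m\omega)\qquad\text{on }\alpha_j^\perp\times B .
\]
Apply Lemma~\ref{lem:star} with $F=(\alpha_j,\varphi_i)^\perp$. By (P2), all the $\lambda_l$ but at most one, say $\lambda_{l_i}$, are $O(m^C\omega)$. Thus $\varphi_i$ is within $m^C\omega$ of $\spn(\alpha_j,\alpha_{l_i})$, and $\psi$ is within $m^C\omega$ of $\spn(\beta_j,\beta_{l_i})$. If $m^C\omega$ is small, the first statement forces $l_1\ne l_2$. The second then says that $\beta_j,\beta_{l_1},\beta_{l_2}$ are nearly dependent. But by (P1), any values of three coordinates extend to a vector of $B$ of comparable norm. This proves the claim.

Let $W=W^i$ be as in the claim. Proposition~\ref{prop:span}(i) gives a test with $|\ell_S(W)|\ge m^{-C}$. The formula for $\ell_S$ then shows that $|\varphi_i(x^S)\psi(y^S)|\ge m^{-C'}$. The function $s\mapsto w_S(Q-P+sW)$ changes sign between $s=-\sqrt\eps$ and $s=\sqrt\eps$. So some $Q+sW$ has a zero $(x,y)$ within $m^{C'}\sqrt\eps$ of $(x^S,y^S)$. There $Q(x,y)\in\RR z$ and $\varphi_i(x)\psi(y)\ne0$, which contradicts \eqref{eq:quot}.
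\end{proof}

Call a map \emph{split} if its space of rows is spanned by forms of rank one.

\begin{proposition}\label{prop:unique}
Let $Q,Q'\in P+\Omega$ and $Q'=gQ$ with $g\in G$. If $Q$ is split, then $g=1$.
\end{proposition}

\begin{proof}
Write $Q'(x,y)=RQ(Xx,Yy)$. Both maps are split. By Lemma~\ref{lem:rows}, their rank-one rows are $\alpha'_l\otimes\beta'_l$ and $\alpha''_l\otimes\beta''_l$ respectively, for $l\in[m]$, with factors within $m^C\eps$ of $\alpha_l$ and $\beta_l$. So there is a permutation $l\mapsto l'$ such that $\alpha'_lX$ is proportional to $\alpha''_{l'}$ and $\beta'_lY$ is proportional to $\beta''_{l'}$.

By (P3), some well-conditioned frame is sent by the permutation to another one. After scaling, $X$ and $X^{-1}$ are therefore bounded, and $X$ is within $m^C\eps$ of the transformation $X_0$ between these frames. By (P4), the permutation fixes all but $O(1)$ indices. So it fixes a well-conditioned frame, and $X$ is within $m^C\eps$ of a scalar. By (P2), the permutation is the identity.

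Now $\beta'Y=D\beta''$ for a diagonal matrix $D$, which we scale to have norm one. Then $D$ preserves $B$ up to an error $m^C\eps$. As in the proof of Lemma~\ref{lem:inverse}(iii), $D$ is within $m^C\eps$ of a scalar. Hence so is $Y$, and then so is $R$. Since $|Q'-Q|\le2\eps$, the element $g$ is within $m^C\eps$ of $1$. Local injectivity gives $g=1$.
\end{proof}

\begin{theorem}[Components of $\cN$]\label{thm:global}
Let $\Omega_0$ be a union of connected components of $\Omega$, each containing a point $V$ for which $P+V$ is split. Then $\Phi$ maps $G\times\Omega_0$ homeomorphically onto an open and closed subset of $\cN$.
\end{theorem}

\begin{proof}
The map $\Phi$ is a proper local homeomorphism. So it is open and closed, and the number of preimages of a point is locally constant on $\cN$. Every point of $\Phi(G\times\Omega_0)$ is joined in this set to a split map, which has exactly one preimage by Proposition~\ref{prop:unique}.
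\end{proof}

\section{Homotopy retracts}

\subsection{The map from $\Delta$}
For $\tau\in\Delta$, let $K_\tau$ be obtained from $P$ by replacing the core $\alpha_J$ with
\[
\alpha(\rho_0\sqrt\tau)+\rho\zeta,\qquad0<\rho\ll\rho_0^4 .
\]
Here $m$ is already fixed, and $\rho_0$ is as small as we please. By parts (a) and (b) of Proposition~\ref{prop:core}(iii), any $a$ of the $m$ resulting vectors are independent. Suppose that $K_\tau(x,y)=0$ over $\CC$ with $x\ne0$. At most $k$ of the linear forms vanish at $x$, so $y$ has at most $k$ nonzero entries. Any $k$ of the $\gamma_j$ are independent, so $y=0$. Thus $K_\tau\in\cN^\circ(a,b)$.

As $\rho_0\to0$, the maps $K_\tau$ tend to $P$. So we can write $K_\tau=g_\tau(P+V_\tau)$, where $g_\tau\to1$ and $V_\tau\to0$ in $\Sigma$. By Theorem~\ref{thm:cage}, $V_\tau\in\Omega$. Let $\Omega_0$ be the union of the components of $\Omega$ that contain some $V_\tau$. Theorem~\ref{thm:global} applies to it.

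\subsection{Recovering the core}
For $j\in J$, let $\mathcal F_j$ be the image of the map in Lemma~\ref{lem:inverse}(i). Let $Q=P+V$ with $V\in\Omega_0$. By that lemma and the inverse function theorem, there is a unique decomposition
\[
\widetilde Q_j\coloneqq Q_j-\sum\nolimits_{l\ne j}\lambda_{jl}Q_l=\alpha'_j\otimes\beta'_j+W_j,\qquad W_j\perp\mathcal F_j,\quad\beta'_j-\beta_j\perp\beta_j,
\]
in which $\lambda_{jl}$, $\alpha'_j-\alpha_j$, $\beta'_j-\beta_j$, and $W_j$ are $O(m^C\eps)$. It depends continuously on $V$. For $V=V_\tau$ we have $W_j=0$, and $\alpha'$ is the core of $K_\tau$ up to a linear map and rescalings close to the identity.

\begin{proposition}\label{prop:positive}
We have $f(t(\alpha'))>0$ for every $V\in\Omega_0$.
\end{proposition}

\begin{proof}
Put $\widetilde Q_l=Q_l$ for $l\notin J$. Then $\widetilde Q$ has the same rows as $Q$, so it is nonsingular, and it lies within $m^C\eps$ of $P$. Consider a test of type (C), or the test of a set $S\in\cS$. Its index $h$ lies in $J$. Let $(x,y)$ be the point that the proof of Lemma~\ref{lem:wall} produces for $\widetilde Q$, and put $\widetilde w_S=\widetilde Q_h(x,y)/\beta'_h(y)$. This function is continuous and nowhere zero on $\Omega_0$. For every vector $c'$ supported on $S\cap J$,
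\begin{equation}\label{eq:exact}
c'_h\,\widetilde w_S=\sum\nolimits_lc'_l\,\alpha'_l(x)+\sum\nolimits_l\frac{c'_l\,W_l(x,y)}{\beta'_l(y)} .
\end{equation}
Let $M=\max_J|W_j|$, and let $s$ be the larger of the least singular values of $\alpha'_{Z_1}$ and $\alpha'_{Z_2}$. We first prove that
\begin{equation}\label{eq:M}
M\le m^C\delta\,s .
\end{equation}

Consider a test of type (C). At $V_\tau$, use in \eqref{eq:exact} the relation that $Z$ satisfies in $\alpha(\rho_0\sqrt\tau)$. This shows that $c_j\widetilde w_S=\rho(\zeta_Z(x^S)+o(1))$ as $\rho_0\to0$. By the choice of the nets, its sign is that of $\zeta_Z(x^*)$. So throughout $\Omega_0$, two tests whose requests differ only in the sign of $y_j=\pm\delta$ give $\widetilde w_S$ the same sign.

Suppose that \eqref{eq:M} fails for a sufficiently large absolute $C$. Choose $j$ with $|W_j|=M$, and choose $Z\ni j$. Among all expressions $\sum_iv_i\otimes\beta_i$ congruent to $W_j$ modulo $\mathcal F_j$, take one that minimizes $M'=\max|v_i|$. Since $W_j\perp\mathcal F_j$, we have $m^{-1}M\le M'\le M$. At $(x^S,y^S)$, every $P_l$ vanishes and $\alpha_j(x^S)=0$, while $\beta_j(y^S)=O(\delta)$. By Lemma~\ref{lem:inverse}(i), the difference of the two forms therefore contributes only $O(m^C\delta M)$ there. Hence
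\[
W_j(x,y)=\sum\nolimits_{I\setminus\{j\}}y_i\,v_i(x^*)+M'\cdot O\Bigl(\theta+\Bigl|\sum\nolimits_{I\setminus\{j\}}y_i\gamma_i\Bigr|\Bigr),
\]
where the $y_i$ on the right are the requested values.

In \eqref{eq:exact}, take for $c'$ a unit vector attaining the least singular value of $\alpha'_Z$. It is close to a multiple of $c$, so $c'_j$ is bounded away from zero. All terms on the right other than the one containing $W_j$ are $O(m^C(s+M))$, whereas $\beta'_j(y)=\pm\delta(1+o(1))$. Since the left side has the same sign for both choices of $\pm\delta$, we obtain
\[
\Bigl|\sum\nolimits_{I\setminus\{j\}}y_i\,v_i(x^*)\Bigr|\le m^C\delta(s+M)+M'\cdot O\Bigl(\theta+\Bigl|\sum\nolimits_{I\setminus\{j\}}y_i\gamma_i\Bigr|\Bigr).
\]
By our assumption, the first term is at most $\theta M'$. So Lemma~\ref{lem:approx}(i) applies to $(v_i/M')_{i\ne j}$. The term $v_j\otimes\beta_j$ can be changed freely modulo $\mathcal F_j$. We conclude that $W_j$ has a representative whose coefficients are at most $M'/2$. This contradiction proves \eqref{eq:M}.

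Now let $S\in\cS$. In \eqref{eq:exact}, choose $c'$ with $c'_h=1$ and $\sum c'_l\alpha'_l\in\RR x^*$. By Cramer's rule, $\widetilde w_S=u_Sg_S(\alpha')+O(M)$, where $u_S$ is a nowhere vanishing analytic function of $\alpha'$ that does not depend on $m$. At $V_\tau$ we have $M=0$ and $g_S>0$. Therefore $\widetilde w_S/u_S>0$ throughout $\Omega_0$. So there is a constant $L$, depending only on the core, with
\[
g_S(\alpha')>-LM\qquad(S\in\cS).
\]
By \eqref{eq:M} and Proposition~\ref{prop:core}(ii), $M=o(1)\sum_S|g_S|$ as $m\to\infty$. It follows that
\[
f(t(\alpha'))=\sum\nolimits_Sg_S>\sum\nolimits_S|g_S|-2L|\cS|M\ge0
\]
if $M>0$. If $M=0$, then every $g_S$ is positive, and the conclusion holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
On $\Phi(G\times\Omega_0)$ define $h(\Phi(g,V))=\ret(t(\alpha'))$, where $\alpha'$ is the core recovered from $V$. This is well defined, continuous, and $G$-invariant, by Theorem~\ref{thm:global} and Proposition~\ref{prop:positive}. Its domain is open and closed in $\cN$, so we may extend it by a constant.

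We have $h(K_\tau)=\ret(\rho_0\sqrt\tau+O(\rho))$. For $\rho\ll\rho_0^4$, the error term can be removed by a linear homotopy inside $\{f>0\}$. By the discussion after \eqref{eq:ret}, the map $\tau\mapsto h(K_\tau)$ is homotopic to the identity. The construction works for every sufficiently large $a$ and then for every sufficiently large $m$.
\end{proof}

\section{Conclusion}

For real tensors of order at least four, the sets of fixed border rank admit no description of the kind available for matrix rank. One step above the generic rank they contain all finite complexes as homotopy retracts.

The proof has several limits. It needs a spare factor to turn the walls of the hyperdeterminant into walls of border rank, and so it does not reach border rank in order three. For rank it treats the interior of the rank-$r$ set, not the whole set. It says nothing about symmetric tensors. Finally, the walls are real hypersurfaces, so the homotopy groups of complex rank and border rank below the generic rank remain open.

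\end{document}
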